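\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\br}{\mathbf r}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\comb}{\mathsf{comb}}
\DeclareMathOperator{\ord}{ord}
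\DeclareMathOperator{\nsupp}{neg}

\title{On the integral roots of mirror maps, in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which roots of a toric mirror map have integer coefficients. For all Fano data in the sense of Bleau--Sheridan, we give an exact formula for the largest integer $R$ such that the $R$th root of the naive, or of the true, mirror map is integral. Their two integrality conjectures follow. We then remove the Calabi--Yau hypothesis. For any homogeneous $A$-hypergeometric configuration, mirror maps can be defined by dividing by a matrix of holomorphic periods. We prove that they are all integral if and only if the degeneration is maximal in a combinatorial sense, and that the same formula then gives their largest common root. As applications we compute the roots for hypersurfaces in powers of a projective space, and sharpen the results of Krattenthaler--Rivoal on the Dwork--Kontsevich sequence.
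\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mirror symmetry context}

Near a large complex structure limit, a family of Calabi--Yau manifolds has a holomorphic period $F$ and periods $F\log z+G$ with a single logarithm. Its mirror map is $Q=z\exp(G/F)$. Batyrev--van Straten conjectured that $Q$ has integer coefficients for complete intersections in toric varieties \cite{BvS}. Bleau--Sheridan extended the conjecture to what they call Fano data, and proved a version of it when a certain monoid is free \cite{BS}. This paper answers two further questions.

The first concerns roots. For the quintic threefold $(Q/z)^{1/10}$ is still integral, and no higher root is. For the intersection of two cubics in $\PP^5$ the corresponding number is $180$, with a factor $5$ that the degrees do not suggest. What is this number in general?

The second concerns the Calabi--Yau condition. A hypersurface of geometric genus $g$ has a $g\times g$ matrix $F$ of holomorphic periods, and each logarithmic cycle gives a row vector $G$. Do the entries of $GF^{-1}$ have integral exponentials?

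Both answers come from one necessary and sufficient condition for integrality (Proposition~\ref{prop:crit}). It applies to an arbitrary series $G$, and involves only two coefficients of $G$ at a time.

\subsection{The results}

For $n\ge0$ put $H(n)=\sum_{i=1}^n1/i$ and $[n]!=n!$. For $n<0$ put
\[
H(n)=H(-1-n),\qquad [n]!=\frac{(-1)^{n+1}}{(-1-n)!}
\]
(the latter is known as the Roman factorial). The letter $\ell$ always denotes a prime, and $\ord$ the $\ell$-adic valuation. For $t\ge1$ set
\[
H_t(n)=H(n)-\ell^{-t}H(\lfloor n/\ell^t\rfloor).
\]
For $n\ge 0$ this is the sum of $1/i$ over those $i\le n$ not divisible by $\ell^t$, and $H_t(-1-n)=H_t(n)$. If $\psi$ is an integral series with constant term $1$, we write $R(\psi)$ for the largest integer $R$ such that $\psi^{1/R}$ is integral, with the convention $R(1)=0$.

We first recall the setup of \cite{BS}. Let $\bv_{ij}$ ($1\le i\le p$, $1\le j\le q_i$) generate $\Z^d$. Let $\Delta_i$ be the convex hull of $\mathbf 0,\bv_{i1},\dots,\bv_{iq_i}$. The data are \emph{Fano} if $\mathbf 0$ is the unique interior lattice point of $\Delta=\sum_i\Delta_i$. Let $K$ be the lattice of relations $\sum k_{ij}\bv_{ij}=\mathbf 0$, and write
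\[
|\bk|_i=\sum_jk_{ij},\qquad \comb(\bk)=\prod_i\frac{[\,|\bk|_i\,]!}{\prod_j[k_{ij}]!}.
\]
Let $K_0\subset K$ consist of the non-negative vectors, and $K_{ij}\subset K$ of those whose only negative entry is $k_{ij}$ and which have $|\bk|_i\ge0$. Given an integer linear combination $h(\bk)$ of the functions $H(|\bk|_i)$ and $H(k_{ij})$, define
\[
\phi_0=\sum_{\bk\in K_0}\comb(\bk)\bz^\bk,\qquad
\psi_h=\exp\Big(\frac1{\phi_0}\sum_{\bk\in K_0}\comb(\bk)h(\bk)\bz^\bk\Big).
\]
The \emph{naive mirror map} $\psi^{\rm n}_{ij}$ is $\psi_h$ for $h=H(|\bk|_i)-H(k_{ij})$. For $\bv_{ij}\ne\mathbf 0$, the \emph{true mirror map} is
\[
\psi^{\rm t}_{ij}=\psi^{\rm n}_{ij}\exp(\tau_{ij}/\phi_0),\qquad \tau_{ij}=\sum_{\bk\in K_{ij}}\comb(\bk)\bz^\bk.
\]

Our formula involves the carries in base $\ell$, and the first place at which there is none:
\begin{equation}\label{eq:carry}
\delta_s(\bk)=\sum_i\Big\lfloor\sum_j\{k_{ij}/\ell^s\}\Big\rfloor,\qquad
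t(\bk)=\inf\{s\ge1:\delta_s(\bk)=0\}.
\end{equation}
Here $\{\cdot\}$ is the fractional part. The number $t(\bk)$ is finite on $K_0$, but may be infinite elsewhere. Let $h_t$ be obtained from $h$ by replacing $H$ with $H_t$.

\begin{thm}\label{thm:fano}
Let $(\bv_{ij})$ be Fano. Then all the series $\psi_h$ and $\psi^{\rm t}_{ij}$ have integer coefficients, and for every prime $\ell$,
\begin{align*}
\ord R(\psi_h)&=\min_{\bk\in K_0}\ord\big(\comb(\bk)\,h_{t(\bk)}(\bk)\big),\\
\ord R(\psi^{\rm t}_{ij})&=\min\Big\{\ord R(\psi^{\rm n}_{ij}),\ \min_{\bk\in K_{ij},\ t(\bk)=\infty}\ord\comb(\bk)\Big\}.
\end{align*}
\end{thm}

An empty minimum is $+\infty$. The minima can be computed in finitely many steps (Proposition~\ref{prop:finite}). Note that if the true mirror map has an integral $R$th root, then so does the naive one.

We now introduce the general setup. Let $\ba_j$ ($j\in J$) be finitely many vectors which generate a lattice, and on which some linear form, the \emph{height}, takes the value $1$. Write $A\bk=\sum k_j\ba_j$ for $\bk\in\Z^J$, and $\Lambda=\ker A$. A point is \emph{interior} if it is in the interior of the cone spanned by the $\ba_j$. Let $p$ be the least height of an interior lattice point, and $U$ the set of interior lattice points of height $p$. For $S\subset J$ let $\be_S\in\Z^J$ be the indicator vector, and $\bu_S=A\be_S$.

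A degeneration is specified by a weight $\bw\in\R^J$. A set $S\subset J$ is a \emph{cell} if there is a linear form $\eta$ with $w_j+\eta(\ba_j)\ge0$ for all $j$, with equality exactly for $j\in S$. A \emph{vertex} is a cell $\sigma$ with $\bu_\sigma\in U$; it has $p$ elements. An \emph{edge} is a cell consisting of $p+1$ linearly independent vectors. We assume that there is at least one vertex. The map $\sigma\mapsto\bu_\sigma$ from vertices to $U$ is injective (Lemma~\ref{lem:cells}), and we call $\bw$ \emph{maximal} if it is bijective.

Put $M=\{\bk\in\Z^J:-A\bk\in U\}$, $\nsupp(\bk)=\{j:k_j<0\}$ and $C(\bk)=1/\prod_j[k_j]!$. For a vertex or edge $S$, a vertex $\sigma$ and $j\in J$, define
\[
F_S=\sum_{\substack{\bk\in M\\ \nsupp(\bk)=S}}C(\bk)\bz^\bk,\qquad
G_{\sigma j}=\sum_{\substack{\bk\in M\\ \nsupp(\bk)=\sigma}}C(\bk)H(k_j)\bz^\bk .
\]
For a series $G$ supported on $M$, let $G(\bu)$ be the part with $-A\bk=\bu$. Consider any combination
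\begin{equation}\label{eq:G}
G=\sum_{\text{vertices }\sigma}\ \sum_{j\in J}c_{\sigma j}G_{\sigma j}+\sum_{\text{edges }S}b_SF_S\qquad(c_{\sigma j},b_S\in\Z).
\end{equation}
The square matrix $(F_\sigma(\bu_{\sigma'}))$, indexed by vertices, is invertible (Section~\ref{sec:setup}). The \emph{mirror maps} of $G$ are the series $\psi^G_\sigma=\exp L_\sigma$, where
\begin{equation}\label{eq:L}
G(\bu_{\sigma'})=\sum_\sigma L_\sigma\,F_\sigma(\bu_{\sigma'})\qquad\text{for all vertices }\sigma'.
\end{equation}
Lemma~\ref{lem:gkz} describes choices of $G$ which come from logarithmic solutions of the $A$-hypergeometric system. These are the analogues of the true mirror map.

For $\bk\in M$ put $\delta_s(\bk)=-p-\sum_j\lfloor k_j/\ell^s\rfloor$, define $t(\bk)$ from these numbers as in \eqref{eq:carry}, and set
\[
E(\bk)=\begin{cases}
C(\bk)\sum_jc_{\sigma j}H_{t(\bk)}(k_j)&\text{if $\nsupp(\bk)$ is a vertex $\sigma$,}\\
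b_S\,C(\bk)&\text{if $\nsupp(\bk)$ is an edge $S$ and $t(\bk)=\infty$,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{thm}\label{thm:gen}
\leavevmode
\begin{enumerate}
\item If $\bw$ is maximal, then for every $G$ as in \eqref{eq:G} all the series $\psi^G_\sigma$ have integer coefficients. Their largest common root $R(G)=\gcd_\sigma R(\psi^G_\sigma)$ satisfies, for every prime $\ell$,
\[
\ord R(G)=\min_{\bk\in M}\ord E(\bk).
\]
\item If $\bw$ is not maximal, then there is a series $G=G_{\sigma j}$ such that every sufficiently large prime divides the denominator of a coefficient of one of its mirror maps.
\end{enumerate}
\end{thm}

\begin{example}
Let $\bv_j$ run over the lattice points of a lattice polytope with $g\ge1$ interior lattice points, and take $\ba_j=(\bv_j,1)$ and $w_j=\|\bv_j\|^2$. Then $p=1$, $|U|=g$, and $\bw$ is maximal. With $f=\sum z_j\bx^{\bv_j}$, the series $F_{\{i\}}(\ba_j)$ is the constant term of $\bx^{\bv_j}/f$, expanded where the $i$th monomial dominates. These are the holomorphic periods of the genus $g$ hypersurface $f=0$.
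\end{example}

\begin{example}
Any weight which induces a unimodular triangulation is maximal. Indeed, each $\bu\in U$ is then $\sum_{j\in\sigma}n_j\ba_j$ for a cell $\sigma$ and integers $n_j\ge1$. The point $\bu_\sigma$ is also interior, so minimality of the height forces all $n_j=1$.
\end{example}

In families of examples the minimum can be evaluated. Let $\psi_{N,r}$ be a component of the naive mirror map for anticanonical hypersurfaces in $(\PP^{N-1})^r$, where $N\ge2$. Here $K_0\cong\N^r$, and with $|\bn|=\sum n_i$ we have
\[
\comb(\bn)=\frac{(N|\bn|)!}{\prod_i(n_i!)^N},\qquad h(\bn)=H(N|\bn|)-H(n_1).
\]
The numbers $u_N=R(\psi_{N,1})$ form the \emph{Dwork--Kontsevich sequence} \cite{KR2}.

\begin{thm}\label{thm:dk}
\leavevmode
\begin{enumerate}
\item For all $N,r\ge2$ we have $R(\psi_{N,r})=\gcd\big(N!,\,N!\,H(N)\big)$.
\item No prime $\ell>N$ divides $u_N$. For $\ell\le N$,
\[
\ord u_N=\ord N!+\min\big\{\ord(H(N)-1),\ \ord\big((N^2-1)H(\ell-1)\big)\big\},
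\]
except possibly when both $\ord H(\ell-1)\ge4$ and $\ord(H(N)-1)\ge5$.
\end{enumerate}
\end{thm}

\begin{rmk}
We know of no instance of either of the two exceptional conditions, but cannot rule them out. Theorem~\ref{thm:fano} determines $u_N$ in all cases. We do not treat the positivity conjecture of \cite{BS}.
\end{rmk}

\subsection{Known cases of Theorems \ref{thm:fano}, \ref{thm:gen} and \ref{thm:dk}}

The study of integrality goes back to Dwork \cite{Dw}. In several variables it is due to Krattenthaler--Rivoal \cite{KRm} and Delaygue \cite{De2}. Bleau--Sheridan deduced from Delaygue's criterion that $\psi^{\rm n}_{ij}$ is integral for Fano data with $K_0\cong\N^r$, and conjectured the integrality of $\psi^{\rm n}_{ij}$ and $\psi^{\rm t}_{ij}$ for all Fano data \cite{BS}. Cases of the latter conjecture, or of weaker forms of it, were proved in \cite{BV3,GHHPS} and, as reported in \cite{BS}, in the thesis of Schug. An analogue with $F=1$ is proved in \cite{AS24}.

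Integral roots of one-variable mirror maps were found by Lian--Yau \cite{LY}, Krattenthaler--Rivoal \cite{KR1,KR2}, Delaygue \cite{De1} and Delaygue--Rivoal--Roques \cite{DRR}; see also the table in \cite[Appendix B]{AESZ}. These theorems produce divisors of $R$, which need not equal $R$. The closest to our work is \cite{KR2}. It bounds $u_N$ from below, and shows that the bound is exact provided that $\ord(H(N)-1)\le3$ for all $\ell$. For the intersection of two cubics it gives the divisor $36$ of $180$. We know of no earlier formula for $R$ in general.

Matrices of the form $(F_\sigma(\bu))$ appear in connection with Hasse--Witt matrices in \cite{AS16,BV2}. For curves, the integrality of multiplicative periods in Schottky coordinates \cite{Ich} is a relative of Theorem~\ref{thm:gen}(1). We have not found the theorem itself in the literature when $|U|>1$. When there is one vertex and the monoid is free, part (2) is essentially the necessity half of Delaygue's criterion \cite{De2}.

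Several ingredients of the proof are borrowed. The reduction to a linear condition is the Dieudonn\'e--Dwork lemma. The numbers $\delta_s$ are values of the Landau function used in \cite{De2}. Their description by interior lattice points of least height, and the construction of logarithmic solutions, follow Adolphson--Sperber \cite{AS18,AS14}. Cutting a base $\ell$ expansion into blocks is in the spirit of Mellit--Vlasenko \cite{MV}. What we add is the exact criterion of Proposition~\ref{prop:crit}, which takes the place of Dwork's formal congruences.

\section{Translating between Fano data and hypergeometric series}

\subsection{The hypergeometric setup}\label{sec:setup}

For $\bk\in M$ and $s\ge0$ put $\bk^{(s)}=\lfloor\bk/\ell^s\rfloor$, taken entrywise, and $\bx_s(\bk)=-A\bk^{(s)}$.

\begin{lem}\label{lem:digits}
Let $\bk\in M$.
\begin{enumerate}
\item The point $\bx_s(\bk)$ is interior, of height $p+\delta_s(\bk)$. Hence $\delta_s(\bk)\ge0$, with equality if and only if $\bk^{(s)}\in M$.
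\item We have $\nsupp(\bk^{(s)})=\nsupp(\bk)$, and $\bk^{(s)}=-\be_{\nsupp(\bk)}$ for large $s$. Hence $|\nsupp(\bk)|\ge p$. If equality holds, then $\bu_{\nsupp(\bk)}\in U$ and $t(\bk)<\infty$.
\item If $\bmm\in\Lambda$ and $r\le s$, then $(\bk-\ell^s\bmm)^{(r)}=\bk^{(r)}-\ell^{s-r}\bmm$. Hence $\bk$ and $\bk-\ell^s\bmm$ have the same $\bx_r$ and $\delta_r$.
\end{enumerate}
\end{lem}

\begin{proof}
The point $\ell^s\bx_s(\bk)=-A\bk+A(\bk-\ell^s\bk^{(s)})$ is the sum of an interior point and a point of the cone, so it is interior. The other statements follow from the definitions.
\end{proof}

We call a series \emph{$\bw$-finite} if, below any given bound on $\bw\cdot\bk$, it has only finitely many terms $\bz^\bk$. If $-A\bk=\bu_\sigma$ for a vertex $\sigma$, we set $\deg\bk=\bw\cdot(\bk+\be_\sigma)$. For a cell $S$ we fix a form $\eta$ as in the definition and put $w^S_j=w_j+\eta(\ba_j)$. Then $\bw^S$ is non-negative, vanishes exactly on $S$, and agrees with $\bw$ on $\Lambda$.

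\begin{lem}\label{lem:cells}
\leavevmode
\begin{enumerate}
\item The vectors in a vertex $\sigma$ are linearly independent, and $\sigma$ is determined by $\bu_\sigma$.
\item For a vertex or edge $S$, the series $F_S$ is $\bw$-finite. Every term of $F_S(\bu_\sigma)$ has positive degree, except for the term $\bz^{-\be_\sigma}$ when $S=\sigma$.
\item If $\bw$ is maximal, $\bk\in M$ and $\delta_s(\bk)=0$, then $\deg\bk\ge\ell^s\deg\bk^{(s)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A linear relation would allow us to write $\bu_\sigma$ as a positive combination of the vectors in a proper subset $T\subset\sigma$. No facet of the cone would then contain all these vectors. So $\bu_T$ would be interior, of height less than $p$, which is impossible. If $\sigma\neq\sigma'$ and $\bu_\sigma=\bu_{\sigma'}$, then $\bmm=\be_{\sigma'}-\be_\sigma\in\Lambda$ satisfies both $\bw\cdot\bmm=\bw^\sigma\cdot\be_{\sigma'}>0$ and $\bw\cdot\bmm=-\bw^{\sigma'}\cdot\be_\sigma<0$, a contradiction.

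(2) Suppose $\nsupp(\bk)=S$ and $-A\bk=\bu$. A bound on $\bw\cdot\bk$ bounds $\bw^S\cdot\bk$, and hence the entries $k_j$ with $j\notin S$. These entries and $\bu$ determine $\bk$, by linear independence. If $\bu=\bu_\sigma$, then $\deg\bk=\bw^S\cdot\bk+\bw^S\cdot\be_\sigma\ge0$. In case of equality $\bk+\be_\sigma\in\Lambda$ is supported on $S$, so it vanishes.

(3) Let $-A\bk=\bu_\sigma$ and $-A\bk^{(s)}=\bu_{\sigma'}$. Computing both degrees with $\bw^{\sigma'}$ gives
\[
\deg\bk-\ell^s\deg\bk^{(s)}=\bw^{\sigma'}\cdot\big((\bk-\ell^s\bk^{(s)})+\be_\sigma\big)\ge0.\qedhere
\]
\end{proof}

Let $\mm$ be the set of $\bw$-finite series over $\Q$ supported on $\{\bmm\in\Lambda:\bw\cdot\bmm>0\}$. Let $\mathcal G$ be the space of $\bw$-finite series $G$ over $\Q$ supported on $M$, such that $\bz^{\be_\sigma}G(\bu_\sigma)\in\mm$ for all vertices $\sigma$. Since $H(0)=H(-1)=0$, Lemma~\ref{lem:cells} shows that the series \eqref{eq:G} lie in $\mathcal G$. Since $C(-\be_\sigma)=1$, it also shows that the matrix $(\bz^{\be_{\sigma'}}F_\sigma(\bu_{\sigma'}))$ is the identity modulo $\mm$. So for every $G\in\mathcal G$ the system \eqref{eq:L} has a unique solution $L_\sigma\in\mm$, and $\psi^G_\sigma\in1+\mm$ is defined. If $\bw$ is maximal, then $G=\sum_\sigma L_\sigma F_\sigma$.

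The next lemma explains the name `mirror map'; it is not used in the proofs. Recall that the $A$-hypergeometric system with parameter $-\bu$ consists of the Euler operators $\sum_j\ba_jz_j\partial_j+\bu$ and the box operators $\partial^{\bmm^+}-\partial^{\bmm^-}$ for $\bmm\in\Lambda$.

\begin{lem}\label{lem:gkz}
Suppose that in \eqref{eq:G} each $\bc_\sigma=(c_{\sigma j})_j$ lies in $\Lambda$, and that $c_{\sigma j}=-b_{\sigma\cup\{j\}}$ for $j\notin\sigma$, where $b_S=0$ if $S$ is not an edge. Then for $\bu\in U$, the series $F_\sigma(\bu)$ and $G(\bu)-\sum_\sigma\log(\bz^{\bc_\sigma})F_\sigma(\bu)$ are formal solutions of the system with parameter $-\bu$.
\end{lem}

\begin{proof}
Take formal variables $\epsilon_j$, write $\epsilon^S=\prod_{j\in S}\epsilon_j$, and put
\[
B_\bk=\prod_j\frac{\Gamma(1+\epsilon_j)\,z_j^{k_j+\epsilon_j}}{\Gamma(1+k_j+\epsilon_j)}
=\epsilon^{\nsupp(\bk)}C(\bk)\bz^\bk\Big(1+\sum_j\epsilon_j\big(\log z_j-H(k_j)\big)+\cdots\Big).
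\]
Since $\partial_jB_\bk=B_{\bk-\be_j}$, the box operators annihilate $B=\sum_{-A\bk=\bu}B_\bk$. The Euler operators multiply $B$ by $\sum\epsilon_j\ba_j$. As $B$ has order at least $p$ in $\epsilon$, the coefficient $F_\sigma(\bu)$ of $\epsilon^\sigma$ is a solution.

Define a linear functional $\mu$ by $\mu(\epsilon^\sigma\epsilon_j)=-c_{\sigma j}$ for vertices $\sigma$, by $\mu(\epsilon^S)=b_S$ for edges $S$, and by $\mu=0$ on other monomials. The hypothesis makes this consistent. Every subset of an edge is a cell, so a $p$-element set $\nsupp(\bk)$ contained in an edge is a vertex, by Lemma~\ref{lem:digits}(2). It follows that $\mu(B)$ is the second series in the statement, and that $\mu(\sum_j\epsilon_j\ba_jB)=-\sum_\sigma(A\bc_\sigma)F_\sigma(\bu)=0$.
\end{proof}

\subsection{Translation from Fano data}\label{sec:translation}

Given Fano data, put $\bv_{i0}=\mathbf 0$ and
\[
J=\{(i,j):1\le i\le p,\ 0\le j\le q_i\},\qquad \ba_{ij}=(\bv_{ij},\be_i)\in\Z^d\oplus\Z^p .
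\]
A point $(\bx,n_1,\dots,n_p)$ is interior exactly when all $n_i>0$ and $\bx$ is interior to $\sum n_i\Delta_i$. So the least height is $p$, and $U=\{\bu_\sigma\}$ for $\sigma=\{(i,0):1\le i\le p\}$.

To treat $\psi_h$, let $\bw$ be $0$ on $\sigma$ and $1$ elsewhere. To treat $\psi^{\rm t}_{ij}$, let $\bw$ be $0$ on $S=\sigma\cup\{(i,j)\}$ and $1$ elsewhere. In the second case $S$ is an edge because $\bv_{ij}\ne\mathbf 0$, and $\sigma$ is a cell, as one sees by taking $\eta$ to be a small positive multiple of $(\bx,\bn)\mapsto\bv_{ij}\cdot\bx$. In both cases $\sigma$ is a vertex and $\bw$ is maximal.

Extend $\bk\in K$ to $\hat\bk\in\Z^J$ by $\hat k_{i0}=-1-|\bk|_i$. This is a bijection $K\to M$, under which $K_0$ and $K_{ij}$ correspond to the conditions $\nsupp(\hat\bk)=\sigma$ and $\nsupp(\hat\bk)=S$. We have
\[
C(\hat\bk)=(-1)^{\sum_i|\bk|_i}\comb(\bk)\ \text{ on }K_0\cup K_{ij},\qquad H(\hat k_{i0})=H(|\bk|_i),\qquad \delta_s(\hat\bk)=\delta_s(\bk),
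\]
the last because $\lfloor(-1-n)/\ell^s\rfloor=-1-\lfloor n/\ell^s\rfloor$. Now set every $z_{i0}=-1$. This merges no monomials and only changes signs of coefficients. Up to the common factor $(-1)^p$, it turns $F_\sigma$ into $\phi_0$, $F_S$ into $\tau_{ij}$, and the integer combinations of the $G_{\sigma j}$ into the series $\sum\comb(\bk)h(\bk)\bz^\bk$. Thus Theorem~\ref{thm:fano} is a special case of Theorem~\ref{thm:gen}(1).

\section{Proof of Theorems \ref{thm:fano} and \ref{thm:gen}}

\subsection{The criterion}

Fix $\ell$. Define $\ell$-adic units $P(n)$, for $n\in\Z$, by $P(0)=1$ and
\[
P(n)/P(n-1)=\begin{cases}n&\text{if }\ell\nmid n,\\1&\text{if }\ell\mid n.\end{cases}
\]
Up to a sign and a shift, this is Morita's gamma function. For $\bk\in M$ put
\[
\rho_s(\bk)=\ell^{\delta_1(\bk)+\dots+\delta_s(\bk)}\prod_{r=0}^{s-1}\prod_{j\in J}P\big(k^{(r)}_j\big)^{-1}.
\]
The \emph{defect} at $\bk\in M$ of a series $G=\sum_{\bk\in M} g(\bk)\bz^\bk$ is
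\[
DG(\bk)=\begin{cases}g(\bk)-\ell^{-t}\rho_t(\bk)\,g(\bk^{(t)})&\text{if }t=t(\bk)<\infty,\\ g(\bk)&\text{if }t(\bk)=\infty.\end{cases}
\]

\begin{prop}\label{prop:crit}
Let $\bw$ be maximal, and let $G\in\mathcal G$ be arbitrary. Then all the series $\psi^G_\sigma$ are $\ell$-integral if and only if all the defects $DG(\bk)$ are $\ell$-integral.
\end{prop}

\subsection{Proof of the criterion}

\begin{lem}\label{lem:rho}
Let $\bk\in M$, and put $e=|\nsupp(\bk)|-p$.
\begin{enumerate}
\item We have $C(\bk)=\ell^{-se}\rho_s(\bk)C(\bk^{(s)})$ for all $s$. In particular $\ord C(\bk)=\sum_{s\ge1}(\delta_s(\bk)-e)$.
\item If $s\ge t=t(\bk)$ and $\bmm\in\Lambda$, then $\rho_t(\bk-\ell^s\bmm)\equiv\rho_t(\bk)\pmod{\ell^s}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $n<0$ we have $[n]!=1/\prod_{n<i<0}i$. Put $n'=\lfloor n/\ell\rfloor$. Separating the factors divisible by $\ell$ gives $[n]!=P(n)\ell^{n'}[n']!$ for $n\ge0$, and $[n]!=P(n)\ell^{n'+1}[n']!$ for $n<0$. Hence
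\[
C(\bk^{(r)})=\ell^{\delta_{r+1}(\bk)-e}\,C(\bk^{(r+1)})\prod_jP\big(k_j^{(r)}\big)^{-1}.
\]
Multiply over $r<s$, and note that $C(\bk^{(s)})=1$ for large $s$.

(2) Let $\pi_a$ be the product of the units modulo $\ell^a$. Then $P(n+\ell^a)\equiv\pi_aP(n)\pmod{\ell^a}$ for all $n$. Since $\sum_jm_j=0$, for $r<t$ we obtain
\[
\prod_jP\big(k_j^{(r)}-\ell^{s-r}m_j\big)\equiv\prod_jP\big(k^{(r)}_j\big)\pmod{\ell^{s-r}}.
\]
So the unit parts of $\rho_t(\bk-\ell^s\bmm)$ and $\rho_t(\bk)$ agree modulo $\ell^{s-t+1}$. By Lemma~\ref{lem:digits}(3) both have valuation $\delta_1(\bk)+\dots+\delta_t(\bk)$, which is at least $t-1$.
\end{proof}

Let $\lambda(x)=\sum_{s\ge0}x^{\ell^s}/\ell^s$. The Artin--Hasse series $\exp\lambda(x)$ is $\ell$-integral \cite[Chapter IV, \S2]{Ko}, and hence so is $\exp(b\lambda(x))$ for every $\ell$-integral $b$. Any $L\in\mm$ can be written as
\begin{equation}\label{eq:AH}
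L=\sum_\bmm b_\bmm\lambda(\bz^\bmm),\qquad\text{where}\quad\sum_\bmm b_\bmm\bz^\bmm=L(\bz)-\ell^{-1}L(\bz^\ell).
\end{equation}

\begin{lem}[Dieudonn\'e--Dwork]\label{lem:DD}
The series $\exp L$ is $\ell$-integral if and only if all the $b_\bmm$ are.
\end{lem}

\begin{proof}
Removing the terms with $\ell$-integral $b_\bmm$ divides $\exp L$ by an $\ell$-integral series with constant term $1$. If no terms remain, $\exp L$ is $\ell$-integral. Otherwise, take a remaining term with $\bw\cdot\bmm$ minimal. Then the non-integral number $b_\bmm$ is a coefficient of the quotient.
\end{proof}

The following lemma does not require $\bw$ to be maximal.

\begin{lem}\label{lem:key}
If $L\in\mm$ and $\exp L$ is $\ell$-integral, then all defects of $LF_\sigma$ are $\ell$-integral, for every vertex $\sigma$.
\end{lem}

\begin{proof}
Each defect depends on only finitely many terms of \eqref{eq:AH}, so by Lemma~\ref{lem:DD} we may assume $L=\lambda(\bz^\bmm)$. Write $F_\sigma=\sum f(\bk)\bz^\bk$. The numbers $f(\bk)$ are $\ell$-integral by Lemma~\ref{lem:rho}(1). The coefficients of $LF_\sigma$ are the finite sums
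\[
g(\bk)=\sum_{s\ge0}\ell^{-s}f(\bk-\ell^s\bmm).
\]
Let $t=t(\bk)$. If $s<t$ and $f(\bk-\ell^s\bmm)\neq0$, then Lemmas~\ref{lem:rho}(1) and \ref{lem:digits} give
\[
\ord f(\bk-\ell^s\bmm)\ge\sum_{r=1}^s\delta_r(\bk-\ell^s\bmm)=\sum_{r=1}^s\delta_r(\bk)\ge s.
\]
So the terms with $s<t$ are $\ell$-integral. This settles the case $t=\infty$.

If $s\ge t$, then $\bk-\ell^s\bmm$ and $(\bk-\ell^s\bmm)^{(t)}=\bk^{(t)}-\ell^{s-t}\bmm$ both lie in $M$, and have their negative entries in the same places. Thus $f(\bk-\ell^s\bmm)=\rho_t(\bk-\ell^s\bmm)f(\bk^{(t)}-\ell^{s-t}\bmm)$. Up to the terms with $s<t$, the defect is therefore
\[
\sum_{s\ge t}\frac{\rho_t(\bk-\ell^s\bmm)-\rho_t(\bk)}{\ell^s}\,f\big(\bk^{(t)}-\ell^{s-t}\bmm\big),
\]
which is $\ell$-integral by Lemma~\ref{lem:rho}(2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
Since $G=\sum L_\sigma F_\sigma$, the `only if' part is Lemma~\ref{lem:key}.

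Conversely, suppose the defects are $\ell$-integral, and write $L_\sigma=\sum b_{\sigma,\bmm}\lambda(\bz^\bmm)$. Subtract from $G$ all the terms $b_{\sigma,\bmm}\lambda(\bz^\bmm)F_\sigma$ in which $b_{\sigma,\bmm}$ is $\ell$-integral. The remainder $G'$ still has $\ell$-integral defects, by Lemma~\ref{lem:key}. Suppose some term remains, and choose one with $\gamma=\bw\cdot\bmm>0$ minimal. By Lemma~\ref{lem:cells}(1) and (2), $G'$ has no terms of degree less than $\gamma$, and its coefficient at $\bk=\bmm-\be_\sigma$ is $b_{\sigma,\bmm}$. If $t=t(\bk)$ is finite, then $\deg\bk^{(t)}\le\gamma/\ell^t<\gamma$ by Lemma~\ref{lem:cells}(3). So in any case $DG'(\bk)=b_{\sigma,\bmm}$, which is not $\ell$-integral. This contradiction shows that no term remains, and Lemma~\ref{lem:DD} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}

\begin{lem}\label{lem:defect}
For $G$ as in \eqref{eq:G} and $\bk\in M$ we have $DG(\bk)=E(\bk)$, and this number is $\ell$-integral.
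\end{lem}

\begin{proof}
Write $t=t(\bk)$ and $\delta_s=\delta_s(\bk)$, and recall that $\nsupp(\bk^{(t)})=\nsupp(\bk)$. If this set is neither a vertex nor an edge, the defect vanishes.

If it is a vertex $\sigma$, then $\rho_t(\bk)C(\bk^{(t)})=C(\bk)$, so the defect is $C(\bk)\sum_jc_{\sigma j}H_t(k_j)$. The number $\theta(\bk)=\ell^{t-1}\sum_jc_{\sigma j}H_t(k_j)$ is $\ell$-integral, and
\begin{equation}\label{eq:val}
\ord E(\bk)=\ord\theta(\bk)+\sum_{1\le s<t}(\delta_s-1)+\sum_{s>t}\delta_s\ \ge\ \sum_{s\ge1}\max(\delta_s-1,0).
\end{equation}

If it is an edge $S$ and $t<\infty$, then $\ell^{-t}\rho_t(\bk)C(\bk^{(t)})=C(\bk)$, so the defect vanishes. If $t=\infty$, then all $\delta_s\ge1$, the defect is $b_SC(\bk)$, and
\begin{equation}\label{eq:val2}
\ord E(\bk)=\ord b_S+\sum_{s\ge1}(\delta_s-1)\ge0.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}(1)]
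Let $R$ be a positive integer, and apply Proposition~\ref{prop:crit} to $G/R$. By Lemma~\ref{lem:defect}, the series $(\psi^G_\sigma)^{1/R}$ are all $\ell$-integral if and only if $\ord R\le\min_\bk\ord E(\bk)$, and this minimum is non-negative. As this holds for every $\ell$, both assertions follow.
\end{proof}

By Section~\ref{sec:translation}, this also proves Theorem~\ref{thm:fano}.

\begin{proof}[Proof of Theorem \ref{thm:gen}(2)]
Choose $\bu\in U$ which is not of the form $\bu_\sigma$ for a vertex $\sigma$. We use the fact that an interior lattice point is a rational combination of all the $\ba_j$ with positive coefficients.

First, $F_\sigma(\bu)\ne0$ for every vertex $\sigma$. Indeed, since $\bu_\sigma$ is interior, some element of $\Lambda$ is positive outside $\sigma$. Adding a large multiple of it to any solution of $-A\bk=\bu$ gives a solution with $\nsupp(\bk)\subset\sigma$, and equality holds by Lemma~\ref{lem:digits}(2).

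Among the terms of all the series $F_\sigma(\bu)$, choose one, $\bz^{\bk'}$, with $\bw\cdot\bk'$ minimal, and now let $\sigma=\nsupp(\bk')$. The entries of $\bk'$ sum to $-p$ and $\bk'\ne-\be_\sigma$, so some $k'_j$ is positive. Take $G=G_{\sigma j}$, and put $G'=G-\sum_{\sigma'}L_{\sigma'}F_{\sigma'}$. Then $G'(\bu_\sigma)=0$ by \eqref{eq:L}. Since all $L_{\sigma'}\in\mm$, the coefficient of $G'$ at $\bk'$ is $\beta=C(\bk')H(k'_j)\ne0$.

Next, choose an integer $q>0$ and $\by\in\Z_{>0}^J$ with $A\by=q\bu$. Write $\ell=aq+b$ with $0\le b<q$, and put $\br=a\by-b\bk'-\be_\sigma$. Then $A\br=\ell\bu-\bu_\sigma$, and $\br$ is non-negative once $\ell$ is large. Moreover every $r_i<\ell$. Otherwise $\ell(\bu-\ba_i)=\bu_\sigma+A(\br-\ell\be_i)$ would be interior, although $\bu-\ba_i$ has height $p-1$.

Thus $\bk=\ell\bk'+\br$ satisfies $-A\bk=\bu_\sigma$, $\bk^{(1)}=\bk'$ and $t(\bk)=1$. So $DG'(\bk)=-\ell^{-1}\rho_1(\bk)\beta$, where $\rho_1(\bk)$ is a unit. For large $\ell$ this is not $\ell$-integral. By Lemmas~\ref{lem:defect} and \ref{lem:key}, some $\psi^G_{\sigma'}$ is then not $\ell$-integral.
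\end{proof}

\subsection{Reduction to a finite computation}

Let $\bw$ be maximal and $G\ne0$ as in \eqref{eq:G}. By Lemma~\ref{lem:cells}(3), a non-zero coefficient $g_0$ of $G$ of least degree equals its own defect for every $\ell$. So $R(G)$ divides $g_0$, and only finitely many primes need to be considered.

\begin{prop}\label{prop:finite}
Let $n=\ord g_0$, and let $Z$ be the number of interior lattice points of height at most $p+n+1$. Then $\min_\bk\ord E(\bk)$ is attained at a vector with all $|k_j|\le\ell^{2(Z+n)}$.
\end{prop}

\begin{proof}
Call the least $B$ with $\bk^{(B)}\in\{0,-1\}^J$ the length of $\bk$, so that $|k_j|\le\ell^B$. Among the vectors attaining the minimum, choose $\bk$ of least length $B$. The minimum is at most $n$, so \eqref{eq:val} and \eqref{eq:val2} give $\delta_s(\bk)\le n+1$ for all $s$. Hence the points $\bx_s=\bx_s(\bk)$ take at most $Z$ values.

Suppose $\bx_s=\bx_{s'}$ with $0\le s<s'\le B$. Delete the base $\ell$ digits in positions $s,\dots,s'-1$, that is, put $\tilde\bk=\bk-\ell^s(\bk^{(s)}-\bk^{(s')})$. Then $\tilde\bk\in M$ is shorter than $\bk$, and $\nsupp(\tilde\bk)=\nsupp(\bk)$. By Lemma~\ref{lem:digits}(3), its sequence of points is that of $\bk$ with $\bx_{s+1},\dots,\bx_{s'}$ removed. If $\nsupp(\bk)$ is an edge, then \eqref{eq:val2} gives $\ord E(\tilde\bk)\le\ord E(\bk)$, contrary to our choice. So in that case $B<Z$.

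Now let $\nsupp(\bk)$ be a vertex $\sigma$, and $t=t(\bk)\le B+1$. By telescoping,
\[
\theta(\bk)=\sum_{r=0}^{t-1}\ell^r\sum_jc_{\sigma j}H_1\big(k_j^{(t-1-r)}\big).
\]
The inverses of the units modulo $\ell^{n+2}$ sum to $0$ modulo $\ell^{n+1}$, so $H_1(x)$ modulo $\ell^{n+1}$ depends only on $x$ modulo $\ell^{n+2}$. Therefore $\theta(\tilde\bk)\equiv\theta(\bk)\pmod{\ell^{n+1}}$ if $s\ge t+n+1$. The same holds if $s'\le t-1-n$, because then the terms with $r\le n$ are unchanged. As $\ord\theta(\bk)\le n$, in both cases \eqref{eq:val} gives $\ord E(\tilde\bk)\le\ord E(\bk)$, again a contradiction. So neither $\bx_0,\dots,\bx_{t-1-n}$ nor $\bx_{t+n+1},\dots,\bx_B$ contains a repetition. Thus $t-n\le Z$ and $B-t-n\le Z$.
\end{proof}

\section{Proof of Theorem \ref{thm:dk}}

For $\psi_{N,r}$ we have $\delta_s(\bn)=\lfloor N\sum_i\{n_i/\ell^s\}\rfloor$. We write $E(\bn)=\comb(\bn)h_{t(\bn)}(\bn)$, so that $E(\mathbf 0)=0$. For $\ell\le N$, put
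\[
m=\ord N!,\qquad \nu=\lfloor\log_\ell N\rfloor\ge1,\qquad a=\lfloor N/\ell^\nu\rfloor .
\]
Then $m\ge a(\ell^\nu-1)/(\ell-1)\ge a\nu$ and $\ell^\nu H(N)\equiv H(a)\pmod\ell$. For $e\ge1$, the vector $\ell^e\be_i$ has $t=1$ and $\ord\comb=m$, so $\ord E(\ell^e\be_i)\ge m$.

\begin{lem}\label{lem:two}
If $\ell\le N$ and the base $\ell$ digits of $n_1,\dots,n_r$ have total sum at least $2$, then $\ord E(\bn)\ge2m-2\nu$.
\end{lem}

\begin{proof}
Put $m_s=\lfloor N/\ell^s\rfloor$ for $s\ge1$, and $m_s=0$ for $s\le0$. Two units of the digit sum, in positions $e$ and $e'$ (possibly equal), give $\delta_s(\bn)\ge m_{s-e}+m_{s-e'}$. The right side has sum $2m$, and is non-zero for at most $2\nu$ values of $s$. Now apply \eqref{eq:val}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dk}(1)]
We have $E(\be_1)=N!(H(N)-1)$ and $E(\be_2)=N!H(N)$, so $R(\psi_{N,r})$ divides $\gcd(N!,N!H(N))$. For the converse we may assume $\ell\le N$, and by Lemma~\ref{lem:two} it suffices to show that $m-2\nu\ge\min(0,\ord H(N))$. If $a\ge2$, then $m\ge2\nu$. If $a=1$, then $\ord H(N)=-\nu\le m-2\nu$.
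\end{proof}

For the second part we need a congruence of Wolstenholme type; related ones are used in \cite{KR2}.

\begin{lem}\label{lem:wol}
Let $\ell$ be odd, and let $\kappa=2,3,4$ according as $\ell=3$, $\ell=5$, $\ell\ge7$. For integers $x>y\ge0$,
\[
\frac{H_1(\ell x)-H_1(\ell y)}{x^2-y^2}\equiv H(\ell-1)\pmod{\ell^\kappa}.
\]
\end{lem}

\begin{proof}
Let $c$ run over the odd integers with $|c|<\ell$. Expanding $\ell$-adically,
\[
H_1(\ell(i+1))-H_1(\ell i)=\sum_c\frac2{c+\ell(2i+1)}=\sum_{j\text{ odd}}\alpha_j(2i+1)^j,\qquad\alpha_j=-2\ell^j\sum_cc^{-j-1}.
\]
In particular $H(\ell-1)=\sum\alpha_j$. For odd $j$, the sum $\sum_{i=0}^{x-1}(2i+1)^j$ is an even integer-valued polynomial in $x$ of degree $j+1$. So it equals $T_j(x^2)$, where $(j+1)!\,T_j$ has integer coefficients, and $T_1(X)=X$. The difference of the two sides of the congruence is thus
\[
\sum_{j\ge3\text{ odd}}\alpha_j\Big(\frac{T_j(x^2)-T_j(y^2)}{x^2-y^2}-1\Big).
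\]
The $j$th term has valuation at least $\ord\alpha_j-\ord\,(j+1)!\ge j-j/(\ell-1)$. This exceeds $\kappa-1$ unless $\ell\ge7$ and $j=3$. In that case $4!$ is a unit and $\sum_cc^{-4}\equiv0\pmod\ell$, so the valuation is at least $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dk}(2)]
If $\ell>N$, take $n=\lceil\ell/N\rceil$. Then $n<\ell\le Nn<2\ell$, so $\delta_1(n)=1$, $t(n)=2$ and $\ord E(n)=0$.

Let $\ell\le N$, and exclude the exceptional case. Put
\[
\alpha=\ord(H(N)-1),\qquad\omega=\ord\big((N^2-1)H(\ell-1)\big),\qquad\mu=\min(\alpha,\omega).
\]
Then $\ord E(1)=m+\alpha$. If $H(a)$ is a unit, which is always so for $\ell=2$, then $\mu=\alpha=-\nu$. All other $n$ have $\ord E(n)\ge\min(m,2m-2\nu)\ge m-\nu$, and we are done.

So let $\ell$ divide $H(a)$. For $e\ge1$ we have $\ord E(\ell^e)=m+\ord(H_1(N\ell^e)-H_1(\ell^e))$. If $\ord H(\ell-1)\le3$, then $\ord H(\ell-1)<\kappa$, since $H(2)=3/2$ and $H(4)=25/12$. Lemma~\ref{lem:wol} then gives $\ord E(\ell^e)=m+\omega+2(e-1)$. If $\ord H(\ell-1)\ge4$, then $\alpha\le4\le\omega$, and the lemma gives $\ord E(\ell^e)\ge m+4$. In both cases the minimum over $n=1,\ell,\ell^2,\dots$ is $m+\mu$. By Lemma~\ref{lem:two} it remains to prove that
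\[
\mu\le m-2\nu .
\]

Since $\ord(N^2-1)\le\nu+1$, we have $\mu\le\nu+4$, and $\mu\le\nu+2$ if $\ell=3$. Suppose $\nu\ge2$. If $\ell=3$, then $a=2$ and $m\ge3^\nu-1\ge3\nu+2$. If $\ell\ge5$, then $a\ge3$ and $m\ge3(5^\nu-1)/4\ge3\nu+4$. Both bounds suffice.

Suppose $\nu=1$, so that $m=a$. We are done if $a\ge7$. Otherwise $(a,\ell)$ is one of $(2,3)$, $(3,11)$, $(4,5)$, $(5,137)$, $(6,7)$. Write $N=a\ell+b$, so that
\[
H(N)-1\equiv H(a)/\ell+H(b)-1\pmod\ell.
\]
For the first three pairs this gives $\alpha=0$, except when $\ell=5$ and $N\in\{21,23\}$. (For $\ell=11$ the right side is $1+H(b)$, and $H(b)\in\{0,1,3,7\}$ modulo $11$.) For $N=21$ we have $H(21)-1\equiv5/12+1/21-1=-15/28\pmod{25}$, so $\alpha=1$. For $N=23$ we have $\omega=2$. For the last two pairs $\ord H(\ell-1)=2$, because the least prime with $\ord H(\ell-1)\ge3$ is $16843$ \cite{Mc}. Hence $\omega\le3$ for $(5,137)$ and $\omega\le4$ for $(6,7)$. In every case $\mu\le a-2$.
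\end{proof}

\appendix
\section{Worked examples}

\subsection{Threefolds in projective space}

For a complete intersection of degrees $(e_1,\dots,e_p)$ we have $Q/z=\psi_h$ with $h(n)=\sum e_i(H(e_in)-H(n))$, and $\delta_s(n)=\sum\lfloor e_i\{n/\ell^s\}\rfloor$. The root divides $E(1)$. For the five Calabi--Yau threefolds the values are as follows.
\[
\begin{array}{c|ccccc}
\text{degrees}&(5)&(2,2,2,2)&(3,3)&(2,4)&(2,2,3)\\\hline
E(1)&770&64&180&256&108\\
R(Q/z)&10&64&180&32&108
\end{array}
\]
The first is $5u_5$. For the others we use \eqref{eq:val}, with $n\ge1$.

For $(2,2,2,2)$ the coefficients of $h$ are multiples of $8$. For $\ell=2$, any non-zero digit of $n$ gives some $\delta_s=4$. So $\ord E(n)\ge6$.

For $(3,3)$ we have $h=6(H(3n)-H(n))$, and every $\delta_s$ is even. So $\ell$ divides $E(n)/6$ unless all $\delta_s$ vanish. This cannot happen for $\ell=2,3$. For $\ell=5$ it forces $t=1$ and $n\equiv0,1\pmod5$, and then $H_1(3n)-H_1(n)$ is congruent to $0$ or $5/6$ modulo $5$.

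For $(2,4)$ and $\ell=2$, the coefficients of $h$ are even and $\ord\comb(n)\ge4$. Even $n$ have $t=1$, and odd $n>1$ have $\delta_s\ge3$ for two values of $s$. So $\ord E(n)\ge5$. Equality holds for $E(2)=32\cdot1593$.

For $(2,2,3)$ and $\ell=2$, some $\delta_s\ge3$. For $\ell=3$, a digit $2$ gives some $\delta_s=4$. If there is no such digit, then $\delta_s$ is the digit in position $s-1$. Write $n_r=\lfloor n/3^r\rfloor$, so that $n_r\equiv1\pmod3$ for $r<t-1$, and $n_{t-1}=3b$. Then
\[
\theta(n)=\big(4H_1(6b)-7H_1(3b)\big)+\sum_{r=0}^{t-2}3^{t-1-r}\big(4H_1(2n_r)-6H_1(n_r)\big)+3^tH_1(3n).
\]
By Lemma~\ref{lem:wol}, $H_1(3x-1)=H_1(3x)\equiv\frac32x^2\pmod9$. So the first bracket is divisible by $9$, and the other brackets and $H_1(3n)$ are divisible by $3$. Thus $9$ divides $\theta(n)$, which gives $\ord E(n)\ge3$ if $b\ne0$. If $b=0$, then $t\ge2$, and the first bracket and the bracket with $r=t-2$ vanish. So $27$ divides $\theta(n)$.

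\subsection{Two interior points}

Take $\ba_j=(j,1)$ and $w_j=j^2$ for $0\le j\le3$. The vertices are $\{1\}$ and $\{2\}$. Put $X=z_0z_2/z_1^2$ and $Y=z_1z_3/z_2^2$, and let $G=G_{\{1\},0}$. Multiplying the two columns by $z_1$ and $z_2$, and working modulo $(X^3,Y^2)$, we find
\begin{gather*}
F=\begin{pmatrix}1+2X+6X^2-3X^2Y&-X-3X^2\\-Y&1+2Y\end{pmatrix},\\
G=\big(2X+9X^2-\tfrac92X^2Y,\ -X-\tfrac92X^2\big).
\end{gather*}
The exponentials of the entries of $GF^{-1}$ are
\[
1+2X+7X^2-XY-7X^2Y\qquad\text{and}\qquad1-X-2X^2+2XY+2X^2Y .
\]
If one instead divides the first entry of $G$ by the first entry of $F$, as in the Calabi--Yau case, the exponential contains the term $-\frac92X^2Y$.

\end{document}
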